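# On the Bott element in the TR-theory of local fields

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction

1. The weight filtration of $T(A|K)$
2. The Frobenius and the class $\kappa$
3. Multiplication by the Bott element
4. The de Rham-Witt complex in low degrees
5. Passage to $\mathbb Z/p^v$-coefficients

References

## Introduction

In this paper we give a short proof of the theorem from which Hesselholt and Madsen [7] deduce the Lichtenbaum-Quillen conjecture for local fields. Let $A$ be a complete discrete valuation ring whose fraction field $K$ has characteristic zero and whose residue field $k$ is perfect of characteristic $p>2$. Put $M=A\cap K^\times$. Hesselholt and Madsen attach to $A$ a cyclotomic ring spectrum $T(A|K)$. Its fixed point spectra $\mathrm{TR}^n(A|K;p)$ form a pro-system under the restriction map $R$, and they receive the cyclotomic trace from $K(K)$. The de Rham-Witt complex with log poles maps to their homotopy groups, and every $p^v$-th root of unity in $K$ gives a Bott element of degree two with $\mathbb Z/p^v$-coefficients. The main theorem of [7], which is Theorem C there, says that these classes account for the whole pro-system.

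**Theorem A.** *If $K$ contains the $p^v$-th roots of unity, then in every degree the canonical map*
$$W_\bullet\,\omega^*_{(A,M)}\otimes_{\mathbb Z}S_{\mathbb Z/p^v}(\mu_{p^v})\to \mathrm{TR}^\bullet_*(A|K;p,\mathbb Z/p^v)$$
*is an isomorphism of pro-abelian groups.*

The difficult part is periodicity under the Bott element. We prove it with bounds that do not depend on the degree. Let $e$ be the absolute ramification index of $K$, and let $e'=e/(p-1)$.

**Theorem B.** *Let $b$ be the Bott element of a primitive $p$-th root of unity in $K$, and let $p^r>e'$. For all $q\geq0$, the kernel of*
$$b\colon \mathrm{TR}^\bullet_q(A|K;p,\mathbb Z/p)\to \mathrm{TR}^\bullet_{q+2}(A|K;p,\mathbb Z/p)$$
*is annihilated by $R$, and the cokernel is annihilated by $R^r$.*

We outline the argument. The powers of a uniformizer define a filtration $X_j$ of $X=T(A|K)$, and we call $j$ the weight. Modulo $p$, the restriction map is $\varphi^{-1}\circ\mathrm{can}$, where $\varphi$ is the cyclotomic Frobenius and $\mathrm{can}$ is the map from homotopy fixed points to the Tate spectrum. The Frobenius multiplies weights by $p$. The map $X_{j+e}\to X_j$ is nonequivariantly null modulo $p$, so it is divisible by the Euler class, and the quotient turns out to be Bökstedt's periodicity operator. It follows that $\mathrm{can}$ raises weights by $e$ in degrees $\geq2$. Thus $R$ acts on weights by the contraction
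$$j\mapsto (j+e)/p,$$
whose fixed point is $e'$. Finally, the classes of weight $\geq e'$ are exactly the multiples of $b$.

The proof in [7] determines every differential in the Tate spectral sequences of all the groups $C_{p^n}$. It relies on the Lindenstrauss-Madsen calculation of $T(A)$, on the theory of truncated polynomial algebras, and on auxiliary ramified extensions of $K$. None of this is needed here. Our one substantial computational input is Bökstedt periodicity for $k$. From [7] we take the construction of the objects in the statement, including the localization sequence, but none of the calculations. Section 1.1 lists what is assumed.

Several later papers treat related statements. Krause and Nikolaus [9] simplify the calculation at level $n=1$. Liu and Wang [10] evaluate the topological cyclic homology of $A$ modulo $p$, for $k$ finite and all $p$, by finding all differentials in an algebraic Tate spectral sequence. Mathew [12] proves that $\mathrm{TR}$ of suitable regular rings is asymptotically $K(1)$-local, starting from the Rost-Voevodsky theorem. We know of no proof of Theorem A other than the original one.

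A number of ideas are borrowed. Filtering topological Hochschild homology by the powers of an ideal goes back to Brun [4], and filtered cyclotomic spectra are developed in [1]. The model for $T(A|K)$ is due to Rognes [14], and its comparison with the construction in [7] is due to Lundemo [11]. Hahn and Wilson [5] prove the Segal conjecture through a filtration, and bound $\mathrm{TR}$ by playing $\varphi$ against $\mathrm{can}$. Formula (2.2.1) is an absolute version, modulo $p$, of the relation $uv=E(z)$ of Bhatt, Morrow and Scholze [2, Prop. 11.10]; it also appears as a multiplicative extension in [7]. Section 4 follows [7, §3], except that the vanishing in degree two is obtained without the Tate spectrum.

We fix a uniformizer $\varpi$ and write $W=W(k)$. All spectra are $p$-completed, which does not affect the theorems. A $\mathbb T$-spectrum is a spectrum with an action of the circle group. We write $\bar Y=Y/p$ and $\bar\pi_*Y=\pi_*\bar Y$. We call $Y$ *$m$-truncated* if $\pi_qY=0$ for $q>m$; homotopy fixed points preserve this property. Products with finite coefficients use the unital product on the Moore spectrum. Its associativity is never needed, and $b^s$ means $b\cdot b^{s-1}$.

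## 1. The weight filtration of $T(A|K)$

**1.1.** We use the following foundational results.

(a) *Fixed points* ([6], [13, §II.4]). Let $G=C_{p^n}$ with $n\geq1$, and write $Y^{tG}=(Y^{tC_p})^{h(G/C_p)}$. If $Y$ is a connective cyclotomic spectrum with Frobenius $\varphi\colon Y\to Y^{tC_p}$, then $\mathrm{TR}^1(Y)=Y$, and there are cartesian squares
$$\begin{array}{ccc}
\mathrm{TR}^{n+1}(Y)&\xrightarrow{\ R\ }&\mathrm{TR}^n(Y)\\
\big\downarrow{\scriptstyle\Gamma}&&\big\downarrow{\scriptstyle\varphi\circ\Gamma}\\
Y^{hG}&\xrightarrow{\ \mathrm{can}\ }&Y^{tG}.
\end{array}\tag{1.1.1}$$
The maps are multiplicative if $Y$ is a ring. The horizontal fiber is $Y_{hG}$. The map $Y_{hG}\to\mathrm{TR}^{n+1}(Y)$ is $\mathbb T/G$-equivariant, and its composite with the projection $Y\to Y_{hG}$ is $V^n$. For the topological Hochschild spectra $T(A)$ and $T(k)$, the rings $\pi_0\mathrm{TR}^n$ are $W_n(A)$ and $W_n(k)$.

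(b) *Bökstedt periodicity* ([13, §IV.4], [2, §6]). With $|\sigma|=2$ and $|t|=-2$,
$$\pi_*T(k)=k[\sigma],\qquad \pi_*T(k)^{h\mathbb T}=W[\sigma,t]/(\sigma t-p).$$
The map $\varphi\colon T(k)\to T(k)^{tC_p}$ is the localization that inverts $\sigma$. In particular, its fiber is $(-3)$-truncated.

(c) *The spectrum $T(A|K)$* ([7, §1]; see [3] for a general treatment). Let $\mathcal C$ be the category of bounded complexes of finitely generated projective $A$-modules, with the rational homology isomorphisms as weak equivalences. Let $\mathbf N_m\mathcal C\subset\mathrm{Fun}([m],\mathcal C)$ be the full subcategory of strings of weak equivalences. The cyclotomic ring spectrum $T(A|K)$ is the stabilization of $|\mathrm{THH}(\mathbf N_\bullet\mathcal C)|$ under Waldhausen's $S_\bullet$-construction. There is a cofibration sequence of $\mathbb T$-spectra and $T(A)$-modules
$$T(k)\to T(A)\to T(A|K)\xrightarrow{\ \partial\ }\Sigma T(k),\tag{1.1.2}$$
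compatible under the trace with the localization sequence in $K$-theory. The class $d\log x$ is the trace of the loop given by the weak equivalence $x\colon A\to A$. Hence $\partial(d\log\varpi)=\pm1$.

(d) *The canonical map* ([7, §§3.2–3.3], [8]). The groups $\mathrm{TR}^\bullet_*(A|K;p)$, with Connes' operator $d$, form a log Witt complex over $(A,M)$. By definition, $W_\bullet\,\omega^*_{(A,M)}$ is the initial one. The axioms are recalled in Section 4.1. The Bott element of $\zeta$ comes from $K$-theory, so it is compatible with $R$ and $F$, and its Bockstein is $d\log\zeta$.

**1.2.** Let $S^1(j)$ be the circle on which $\lambda\in\mathbb T$ acts by multiplication by $\lambda^j$. The cyclic bar constructions of $\mathbb N$ and $\mathbb Z$ decompose by weight as
$$N^{\rm cy}(\mathbb N)\simeq *\sqcup\coprod_{j>0}S^1(j)\ \subset\ \coprod_{j\in\mathbb Z}S^1(j)\simeq N^{\rm cy}(\mathbb Z).$$
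The Frobenius of their suspension spectra is induced by equivalences $S^1(j)\to S^1(pj)^{C_p}=S^1(pj)$; see [14, Props. 3.20, 3.21] and [2, §11.1]. We make $T(A)$ an algebra over $H=\mathbb S[N^{\rm cy}(\mathbb N)]=\mathrm{THH}(\mathbb S[z])$ by $z\mapsto\varpi$, and define
$$L_j=\mathbb S\Big[\coprod_{i\geq j}S^1(i)\Big],\qquad X_j=T(A)\otimes_HL_j,\qquad X=X_0\qquad(j\in\mathbb Z).$$
The $X_j$ form a filtered $E_\infty$-ring with $\mathbb T$-action. All transition maps $X_j\to X_i$, $j\geq i$, are denoted $\iota$. Since the Tate construction is lax symmetric monoidal, the Frobenius maps of the tensor factors give an equivariant map of filtered rings
$$\varphi\colon X_j\to X_{pj}^{tC_p};$$
compare [2, Constr. 11.5] and [1, App. A].

The class $z\in\pi_0X_1$ has the inverse $z^{-1}\in\pi_0X_{-1}$, and $\iota(z)=\varpi$ in $\pi_0X$. Hence, for every filtered module $F_\bullet$ over $X_\bullet$, we have nonequivariant equivalences
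$$z\colon F_j\xrightarrow{\sim}F_{j+1},\qquad \iota\circ z=\varpi,\qquad F_j/F_{j+1}\simeq F_j/\varpi.\tag{1.2.1}$$
The ring $H$ acts on $L_j/L_{j+1}$ through its weight zero quotient $\mathbb S$, and $T(A)\otimes_H\mathbb S=T(k)$. So there are equivariant equivalences, compatible with products and with Frobenius,
$$X_j/X_{j+1}\simeq T(k)\otimes S^1(j)_+.\tag{1.2.2}$$
In the same way, since $H$ and $L_0$ differ only in weight zero, the cofiber of $T(A)\to X$ is $\Sigma T(k)$.

**1.3.** As an equivalence of cyclotomic $T(A)$-modules, the next result is [11, Th. A]. We include a direct argument.

**Proposition 1.3.1.** *There is an equivalence of cyclotomic spectra $X\to T(A|K)$ under $T(A)$ which preserves products up to equivariant homotopy.*

*Proof.* Let $\mathcal A\subset\mathcal C$ be the full subcategory on the object $A$. The linear categories $\mathbf N_m\mathcal A$ are strictly commutative monoidal. Hence $U=|\mathrm{THH}(\mathbf N_\bullet\mathcal A)|$ is a cyclotomic $E_\infty$-algebra over $T(A)$, and by construction it maps multiplicatively to $T(A|K)$. View $\mathbb N$ as a category with one object, and let
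$$Z=\big|[m]\mapsto N^{\rm cy}(\mathrm{Fun}([m],\mathbb N))\big|.$$
The functor $\mathbb N\to\mathcal A$ given by $\varpi$ induces a map $T(A)\otimes_H\mathbb S[Z]\to U$.

We claim that $\mathbb S[Z]\simeq L_0$ as cyclotomic $H$-algebras. If $\mathbb N$ is replaced by the groupoid $\mathbb Z$, the construction gives a space $Z'\simeq N^{\rm cy}(\mathbb Z)$. It suffices to show that $Z\to Z'$ is an equivalence in each weight $j\geq0$ and each cyclic degree $l$. Consider the poset of nondecreasing functions $x\colon\mathbb Z\to\mathbb Z$ with $x(i+l+1)=x(i)+j$. The part of $Z$ in question is the quotient of its nerve by the free action of $\mathbb Z$ that adds constants. Here $x$ corresponds to the cycle of arrows $x(i)-x(i-1)$, and $x\leq x'$ corresponds to the natural transformation $x'-x$. The poset is nonempty and closed under maxima, so it is contractible. For $Z'$ one drops monotonicity and allows a unique morphism between any two functions, which again gives a contractible category. The claim follows.

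We now have a map $X\to T(A|K)$ under $T(A)$. By (1.1.2), the induced map of cofibers is the suspension of an equivariant map $f\colon T(k)\to T(k)$. The loop $S^1(0)$ maps to $\pm d\log\varpi$, so the $A$-linear map $\pi_0f$ is nonzero and hence bijective. Thus $f$ induces an additive endomorphism of $\pi_0T(k)^{h\mathbb T}=W$ which is bijective on $W/p$, and therefore on every $p^iW/p^{i+1}W$. By (b), the homotopy fixed point spectral sequence identifies this quotient with $\pi_{2i}T(k)$, naturally for equivariant maps. So $f$ is an equivalence. ∎

From now on we identify $X$ with $T(A|K)$, and we write $\mathrm{TR}^n_q=\pi_q\mathrm{TR}^n(X)$.

**1.4.** We need little about the integral homotopy groups of $X$. Recall that $\omega^1=\omega^1_{(A,M)}$ is generated by $\Omega^1_A$ and the class $d\log\varpi$, which satisfies $\varpi\, d\log\varpi=d\varpi$.

**Lemma 1.4.1.** (i) *We have $\pi_0X=A$, and $\pi_{2i}X=0$ for $i>0$.*

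(ii) *The $A$-module $\pi_1X$ is generated by $d\log\varpi$, and the canonical map $\omega^1\to\pi_1X$ is a surjection with $p$-divisible kernel.*

(iii) *If $\zeta\in K$ is a primitive $p$-th root of unity, then the annihilator of $d\log\zeta\in\pi_1X$ is $\varpi^{e-e'}A$.*

*Proof.* The linearization from $T(A)$ to Hochschild homology is an isomorphism in degrees $\leq1$, and the homotopy groups of its fiber each have bounded exponent. Since $k$ is perfect, the $p$-completion of $\mathrm{HH}(A)$ is $\mathrm{HH}(A/W)$. Hence $\pi_0T(A)=A$, $\pi_1T(A)=\Omega^1_{A/W}$, and $\pi_qT(A)$ is torsion for $q>0$. Now (1.1.2) shows that $\pi_0X=A$, that $\pi_qX$ is torsion for $q>0$, and that there is an exact sequence
$$0\to\Omega^1_{A/W}\to\pi_1X\xrightarrow{\ \partial\ }k\to0.$$

(i) By (1.2.1), (1.2.2) and (b), there are exact sequences of $A$-modules
$$0\to(\pi_qX)/\varpi\to k\to(\pi_{q-1}X)[\varpi]\to0\qquad(q\geq0).$$
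Suppose that $\pi_{2i-2}X$ has no $\varpi$-torsion, as is the case for $i=1$. Then $\pi_{2i-1}X$ is nonzero. Being torsion, it has nonzero $\varpi$-torsion, and so $(\pi_{2i}X)/\varpi=0$. A $p$-divisible homotopy group of a $p$-complete spectrum vanishes. Thus $\pi_{2i}X=0$, and the induction continues.

(ii) The module $\Omega^1_{A/W}$ is generated by $d\varpi=\varpi\,d\log\varpi$, and $\partial(d\log\varpi)=\pm1$. So $d\log\varpi$ generates $\pi_1X$, and $\partial$ maps the cokernel of $\Omega_A^1\to\omega^1$ isomorphically to $k$. The kernel of $\omega^1\to\pi_1X$ is therefore the image of $A\otimes_W\Omega^1_W$. This is $p$-divisible because $\Omega^1_W/p=\Omega^1_k=0$.

(iii) Let $E$ be the minimal polynomial of $\varpi$ over $W$, let $\Phi$ be the $p$-th cyclotomic polynomial, and write $\zeta=f(\varpi)$ with $f\in W[x]$. Then $\Phi\circ f=Eg$ for some $g\in W[x]$. Since $f(0)\equiv1$ modulo $p$, we have $\Phi(f(0))\equiv p$ modulo $p^2$, so $g(0)$ is a unit. Differentiation gives $\Phi'(\zeta)f'(\varpi)=E'(\varpi)g(\varpi)$. Hence the annihilator of $d\zeta=f'(\varpi)d\varpi$ in $\Omega^1_{A/W}=A/(E'(\varpi))\cdot d\varpi$ is generated by $\Phi'(\zeta)$. This is a unit times $p/(\zeta-1)$, which has valuation $e-e'$. ∎

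## 2. The Frobenius and the class $\kappa$

**2.1.** For any integer $j$, we also write $\varphi$ for the composite $X_{\lceil j/p\rceil}\to X_{p\lceil j/p\rceil}^{tC_p}\to X_j^{tC_p}$.

**Proposition 2.1.1.** *The fiber of $\varphi\colon\bar X_{\lceil j/p\rceil}\to\bar X_j^{tC_p}$ is $(-2)$-truncated.*

*Proof.* If $p\nmid i$, then $S^1(i)$ is a finite free $C_p$-complex, and $(X_i/X_{i+1})^{tC_p}=0$ by (1.2.2). So it is enough to consider the fibers $F_j$ of $\varphi\colon X_j\to X_{pj}^{tC_p}$. For the same reason, $F_j/F_{j+1}$ is the fiber of
$$T(k)\otimes S^1(j)_+\to(T(k)\otimes S^1(pj)_+)^{tC_p}\simeq T(k)^{tC_p}\otimes S^1(pj)_+.$$
This map is the Frobenius of $T(k)$ tensored with an equivalence of circles. By (b), its fiber is $(-2)$-truncated. The $F_j$ form a filtered module over $X_\bullet$, so this fiber is $F_j/\varpi$ by (1.2.1). Since $p$ is a unit times $\varpi^e$, the spectrum $F_j/p$ is an iterated extension of $e$ copies of $F_j/\varpi$. ∎

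The passage to larger groups is the induction of Tsalidis [15].

**Addendum 2.1.2.** *For all $q\geq0$, $n\geq1$ and $j$, the following maps are isomorphisms:*
$$\varphi\colon\bar\pi_qX_{\lceil j/p\rceil}^{hC_{p^{n-1}}}\to\bar\pi_qX_j^{tC_{p^n}},\qquad \Gamma\colon\bar\pi_q\mathrm{TR}^n(X)\to\bar\pi_qX^{hC_{p^{n-1}}}.$$

*Proof.* Modulo $p$, both maps of spectra have $(-2)$-truncated fiber. For $\varphi$, take homotopy fixed points in the proposition. For $\Gamma$, use (1.1.1) and induction on $n$. ∎

**2.2.** Let $S^{\mathbb C}$ be the sphere of the standard representation of $\mathbb T$. The Euler class $a$ is defined by the cofibration sequence
$$\mathbb T_+\to S^0\xrightarrow{\ a\ }S^{\mathbb C}.$$
It is nonequivariantly null. Since $\mathbb T$ is a finite free $C_p$-complex, $a$ induces an equivalence $Y^{tC_{p^n}}\to(S^{\mathbb C}\otimes Y)^{tC_{p^n}}$ for every $\mathbb T$-spectrum $Y$.

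Consider the equivariant map $1\colon S^0\to X\to X_{-e}$. Its class in $\pi_0X_{-e}=Az^{-e}$ is $\varpi^ez^{-e}$, which is $p$ times a generator. Hence the composite $\mathbb T_+\to S^0\to\bar X_{-e}$ is equivariantly null. We choose an equivariant map
$$\kappa\colon S^{\mathbb C}\to\bar X_{-e}$$
with $\kappa\circ a\simeq1$. Multiplication by $\kappa$ gives equivariant maps
$$\kappa\colon S^{\mathbb C}\otimes\bar X_{j+e}\to\bar X_j,\qquad \kappa\circ a\simeq\iota.\tag{2.2.1}$$

**Proposition 2.2.2.** *The cofiber of the map $\kappa$ in* (2.2.1) *is $1$-truncated.*

*Proof.* Let $\psi\colon X_{-e}\to T(k)\otimes S^1(-e)_+\to T(k)$ be the equivariant map given by (1.2.2) and by collapsing the circle. We first show that $\psi\kappa$ is nonzero in $\bar\pi_2T(k)=k\sigma$.

Let $I$ be the fiber of $\psi$. It is connective with $\pi_0I=\varpi Az^{-e}$. The map $1$ factors through $X_{1-e}$, and hence lifts to an equivariant map $1_I\colon S^0\to I$. The class of $1_I$ is not divisible by $p$ in $\pi_0I$, so it is nonzero in $\bar\pi_0I$.

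Write $[-,-]$ for equivariant homotopy classes. Since $T(k)$ is even, it has an equivariant Thom isomorphism for $S^{\mathbb C}$, and (b) gives
$$[\Sigma S^0,T(k)/p]=0,\qquad[S^{\mathbb C},T(k)/p]\xrightarrow{\sim}\bar\pi_2T(k).$$
Suppose that $\psi\kappa=0$ in $\bar\pi_2T(k)$. By the second formula, $\kappa$ lifts to an equivariant map $\kappa_I\colon S^{\mathbb C}\to\bar I$. By the first, $[S^0,\bar I]\to[S^0,\bar X_{-e}]$ is injective, so $\kappa_I\circ a\simeq1_I$. This is impossible, because $a$ is nonequivariantly null.

We now forget the actions and identify every $X_j$ with $X$ by (1.2.1). Then $\kappa$ becomes a class in $\bar\pi_2X$. Let $C$ be the cofiber of $\kappa\colon\Sigma^2\bar X\to\bar X$. By (1.2.2),
$$\bar\pi_*(X/\varpi)=\bar\pi_*(T(k)\otimes S^1_+)=k[\sigma]\otimes\Lambda\{\varepsilon,\delta\},$$
where $\varepsilon$ generates $\bar\pi_1T(k)$ and $\delta$ is the class of the circle. By the first step, the image of $\kappa$ in this ring is $u\sigma+c\,\varepsilon\delta$ with $u\in k^\times$ and $c\in k$. Multiplication by this element is injective, and its cokernel lies in degrees $\leq2$. So $C/\varpi$ is $2$-truncated. It follows that $\varpi$ acts injectively on $\pi_qC$ for $q\geq2$. It also acts nilpotently, so these groups vanish. ∎

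**Corollary 2.2.3.** *The $A/p$-module $\bar\pi_2X_j$ is free of rank one. Multiplication by any generator gives a map $\Sigma^2\bar X\to\bar X_j$ with cofiber $\tau_{\leq1}\bar X_j$.*

*Proof.* By (1.2.1) we may take $j=0$. The proposition shows that $\kappa\colon A/p=\bar\pi_0X\to\bar\pi_2X$ is bijective, so every generator is a unit times $\kappa$. The cofiber is $1$-truncated and the source is $2$-connective, which identifies the cofiber. ∎

## 3. Multiplication by the Bott element

**3.1.** In this section $K$ contains a primitive $p$-th root of unity $\zeta$, with Bott element $b$. Then $e'$ is an integer, $0<e'<e$, and $pe'=e'+e$. Let $G=C_{p^n}$. For $q\geq0$, we use Addendum 2.1.2 to identify
$$\mathrm{TR}_q^{n+1}(A|K;p,\mathbb Z/p)=\bar\pi_qX^{hG}.$$
By (1.1.1), the class $Rx$ is then characterized by $\varphi(Rx)=\mathrm{can}(x)$. For $j\geq0$, we say that $x$ has *weight $\geq j$* if it lifts to $\bar\pi_qX_j^{hG}$.

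**Lemma 3.1.1.** *Let $q\geq2$ and $n\geq1$. If $x\in\bar\pi_qX^{hG}$ has weight $\geq j$, then $Rx$ has weight $\geq j'=\lceil(j+e)/p\rceil$. Consequently, if $p^r>e'$, every class of degree $q$ in the image of $R^r$ has weight $\geq e'$.*

*Proof.* Let $y\in\bar\pi_qX_j^{hG}$ lift $x$. By Proposition 2.2.2, the homotopy fixed points of the cofiber of $\kappa$ are $1$-truncated. Hence $y=\kappa(y')$ with $y'\in\bar\pi_q(S^{\mathbb C}\otimes X_{j+e})^{hG}$. The maps
$$\bar\pi_qX_{j'}^{hC_{p^{n-1}}}\xrightarrow{\ \varphi\ }\bar\pi_qX_{j+e}^{tG}\xrightarrow{\ a\ }\bar\pi_q(S^{\mathbb C}\otimes X_{j+e})^{tG}$$
are isomorphisms, so $\mathrm{can}(y')=a\varphi(w)$ for some $w$. By (2.2.1),
$$\mathrm{can}(y)=\kappa a\varphi(w)=\iota\varphi(w).$$
Mapping to $X^{tG}$, we find $\mathrm{can}(x)=\varphi(\iota w)$, that is, $Rx=\iota w$.

For the last statement, note that $e'-j'=\lfloor(e'-j)/p\rfloor$. Starting from $j=0$, we reach $e'$ after $r$ steps. ∎

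**Lemma 3.1.2.** *For every $n\geq0$, multiplication by $b$ factors $G$-equivariantly as*
$$\Sigma^2\bar X\xrightarrow{\ \tilde b\ }\bar X_{e'}\xrightarrow{\ \iota\ }\bar X,$$
*where the cofiber of $\tilde b$ is $Q=\tau_{\leq1}\bar X_{e'}$.*

*Proof.* The Bott elements are compatible with $R$. By Lemma 3.1.1, therefore, $b$ lifts to a class $\tilde b\in\bar\pi_2X_{e'}^{hG}$. By Corollary 2.2.3, it suffices to show that the underlying class of $\tilde b$ generates $\bar\pi_2X_{e'}$. If it does not, then by (1.2.1) the underlying class of $b$ lies in $\varpi^{e'+1}\bar\pi_2X$. It is then annihilated by $\varpi^{e-e'-1}$, and so is its Bockstein $d\log\zeta$. This contradicts Lemma 1.4.1(iii). ∎

**Addendum 3.1.3.** *For all $q\geq0$, the following map is injective:*
$$\tilde b\colon\bar\pi_q(S^{\mathbb C}\otimes X)^{hG}\to\bar\pi_{q+2}(S^{\mathbb C}\otimes X_{e'})^{hG}.$$

*Proof.* We must show that $\bar\pi_{q+3}(S^{\mathbb C}\otimes X_{e'})^{hG}\to\pi_{q+3}(S^{\mathbb C}\otimes Q)^{hG}$ is onto. Since $S^{\mathbb C}\otimes Q$ is $3$-truncated, the target vanishes for $q>0$. For $q=0$, it injects into
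$$\pi_3(S^{\mathbb C}\otimes Q)=\bar\pi_1X_{e'}=(\pi_1X_{e'})/p,$$
where the last equality holds because $\pi_0X_{e'}$ is torsion-free. But every class in $\pi_1X_{e'}=\pi_3(S^{\mathbb C}\otimes X_{e'})$ lifts even to the $\mathbb T$-homotopy fixed points. Indeed, the obstructions lie in the groups $H^{2i}(B\mathbb T,\pi_{2i}X_{e'})$ with $i>0$, which vanish by Lemma 1.4.1(i). ∎

**3.2.** *Proof of Theorem B.* A class of degree $q+2$ in the image of $R^r$ lifts to $\bar\pi_{q+2}X_{e'}^{hG}$ by Lemma 3.1.1. Since $Q^{hG}$ is $1$-truncated, the lift lies in the image of $\tilde b$. So the class is a multiple of $b$, which proves the statement about the cokernel.

Next, let $x\in\bar\pi_qX^{hG}$ with $n\geq1$, and suppose that $bx=0$. Then $\tilde bx\in\bar\pi_{q+2}X_{e'}^{hG}$ maps to zero in $\bar\pi_{q+2}X^{hG}$. Since $e'-e<0$, it also maps to zero in $\bar\pi_{q+2}X_{e'-e}^{hG}$. By (2.2.1), this says that
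$$\kappa(a\tilde bx)=0.$$
By Proposition 2.2.2, $\kappa$ is injective on homotopy fixed points in degrees $\geq2$. Hence $\tilde b(ax)=a\tilde bx=0$, and Addendum 3.1.3 gives $ax=0$. Since $a$ induces an equivalence of Tate spectra, $\mathrm{can}(x)=0$. Thus $Rx=0$. ∎

## 4. The de Rham-Witt complex in low degrees

**4.1.** We abbreviate $W_n\omega^*=W_n\,\omega^*_{(A,M)}$ and write $[x]\in W_n(A)$ for the Teichmüller representative of $x\in A$. A log Witt complex is a pro-differential graded ring with a ring map from $W_\bullet(A)$ and with closed classes $d\log x$, additive in $x\in M$, such that $d[x]=[x]\,d\log x$. It has a ring map $F$ and an additive map $V$, extending those of $W_\bullet(A)$, which satisfy
$$V(x\cdot Fy)=V(x)y,\quad FV=p,\quad FdV=d,\quad Fd[x]=[x]^{p-1}d[x],\quad Fd\log x=d\log x.$$
These imply $Vd=pdV$. We first record two formal consequences of the universal property.

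**Lemma 4.1.1.** (i) *The differential graded ring $W_n\omega^*$ is generated by $W_n(A)$ and $d\log M$. In particular, $W_1\omega^*$ is a quotient of $\omega^*=\Lambda_A^*\omega^1$.*

(ii) *The kernel of $R\colon W_{n+1}\omega^q\to W_n\omega^q$ is $J_n^q=V^n\omega^q+dV^n\omega^{q-1}$.*

*Proof.* (i) The differential graded subrings so generated are stable under $F$, because every Witt vector is a sum of elements $V^s[x]$. They are stable under $V$, because
$$V(x_0\,dx_1\cdots dx_i\cdot\eta)=V(x_0)\,dV(x_1)\cdots dV(x_i)\cdot\eta$$
when $\eta$ is a product of logarithmic classes. So they form a subobject of the initial object, and hence equal it.

(ii) By the same formula and the axioms, $J_n^*$ is the differential graded ideal generated by $V^n(A)$. It is therefore annihilated by $R$. The maps $F$ and $V$ preserve these ideals, so the rings $E_n=W_{n+1}\omega^*/J_n^*$ form a log Witt complex. The canonical map $W_n\omega^*\to E_n$ is onto by (i). Its composite with $R\colon E_n\to W_n\omega^*$ is the identity, by initiality. Hence both maps are bijective. ∎

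**Lemma 4.1.2.** *For $q\geq2$, the group $W_n\omega^q$ is $p$-divisible.*

*Proof.* Let $c$ range over the multiplicative representatives of $k$ in $A$. Let $P_n\subset W_n(A)/p$ be the subring spanned by the elements $[c][\varpi]^i$. Thus $P_1=A/p$. We first show that $V(1)\in P_{n+1}$.

Write $\varpi^e=-pu$, and lift the unit $u$ to $\tilde u\in W_{n+1}(A)$ congruent modulo $p$ to a sum $\sum_{i<e}[c_i][\varpi]^i$ with $c_0\neq0$. Then
$$[\varpi]^e+p\tilde u=V(y)$$
for some $y$. The ideal $\mathfrak a=(p)+VW_n(A)$ satisfies $\mathfrak a^2\subset p\mathfrak a$. Since $[\varpi]^e\in\mathfrak a$ and $p\geq3$, the element $[\varpi]^{pe}$ is divisible by $p^2$. We apply $F$ to the equation and divide by $p$ in the torsion-free ring $W_n(A)$. This gives $y\equiv F\tilde u$, and hence $[\varpi]^e\equiv V(1)\tilde u$, modulo $p$. As $[\varpi]$ is nilpotent in $P_{n+1}$, the class of $\tilde u$ is a unit of $P_{n+1}$. So $V(1)\in P_{n+1}$.

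We now work modulo $p$. Then $Vd=0$, and $d[c]=0$ because $[c]$ is a $p$-th power. We claim that
$$V(P_n\,d\log\varpi)\subset P_{n+1}\,d\log\varpi.$$
If $p\nmid i$, the form $[c][\varpi]^id\log\varpi$ is exact, so $V$ annihilates it. If $p\mid i$, the form is $F\eta$ with $\eta=[c^{1/p}][\varpi]^{i/p}d\log\varpi$, and $VF\eta=V(1)\eta$. This proves the claim.

The forms in $P_{n+1}\,d\log\varpi$ are closed, and $\omega^1/p=P_1\,d\log\varpi$ by Lemma 1.4.1(ii). Hence $dV^n\omega^1$ vanishes modulo $p$. Moreover, $\omega^2/p=0$, since $\omega^1/p$ is cyclic. Lemma 4.1.1(ii) and induction on $n$ now give $W_n\omega^2/p=0$. The case $q>2$ follows from Lemma 4.1.1(i). ∎

**4.2.** We next compare with the $p$-completed groups $\mathrm{TR}^n_q$.

**Proposition 4.2.1.** *For all $n\geq1$,*

(i) *$W_n\omega^0=W_n(A)=\mathrm{TR}^n_0$;*

(ii) *the map $W_n\omega^1\to\mathrm{TR}^n_1$ is a surjection with $p$-divisible kernel;*

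(iii) *$\mathrm{TR}^n_2=0$.*

*Proof.* By (1.1.2), $\mathrm{TR}^n_0$ is the cokernel of a map from the torsion group $W_n(k)$ to the torsion-free group $W_n(A)$. So the composite $W_n(A)\to W_n\omega^0\to\mathrm{TR}_0^n$ is bijective. The first map is onto by Lemma 4.1.1(i), and (i) follows.

We prove (ii) and (iii) by induction on $n$, starting from Lemma 1.4.1. Let $G=C_{p^n}$, let $\rho\colon X\to X_{hG}$ be the projection, and consider the spectral sequence
$$H_s(G,\pi_tX)\Rightarrow\pi_{s+t}X_{hG}.$$
We take $EG=S(\mathbb C^\infty)$, whose $1$-skeleton is $\mathbb T$. The corresponding stage of the filtration is $(\mathbb T/G)_+\otimes X$, and it maps to $X_{hG}$ through $\rho$ and the action of $\mathbb T/G$. Hence $d\rho(y)$ is represented by the class of $y$ in $H_1(G,\pi_tX)=(\pi_tX)/p^n$. Since $H_2(G,A)=0$ and $\pi_2X=0$, we obtain $\pi_2X_{hG}=d\rho(\pi_1X)$ and an exact sequence
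$$0\to\pi_1X\xrightarrow{\ \rho\ }\pi_1X_{hG}\to A/p^n\to0,\tag{4.2.2}$$
in which $d\rho(y)$ maps to the class of $y$.

Assume (ii) and (iii) for $n$. The cofibration sequence $X_{hG}\to\mathrm{TR}^{n+1}(X)\to\mathrm{TR}^n(X)$ gives $\mathrm{TR}_2^{n+1}=dV^n(\pi_1X)$. So $W_{n+1}\omega^2$ surjects onto this group. By Lemma 4.1.2 it is $p$-divisible, and hence zero. This proves (iii).

Since $\mathrm{TR}^n_2=0$, we also have a diagram with exact rows
$$\begin{array}{ccccccccc}
0&\to&J_n^1&\to&W_{n+1}\omega^1&\to&W_n\omega^1&\to&0\\
&&\big\downarrow&&\big\downarrow&&\big\downarrow\\
0&\to&\pi_1X_{hG}&\to&\mathrm{TR}^{n+1}_1&\to&\mathrm{TR}^n_1.
\end{array}$$
The left-hand map sends $V^nx+dV^ny$ to $\rho(x)+d\rho(y)$, so it is onto by (4.2.2). If such an element maps to zero, then $y=p^ny'$ for some $y'\in A$. The element then equals $V^n(x+dy')$, and $x+dy'$ lies in the $p$-divisible group $D=\ker(\omega^1\to\pi_1X)$. Thus the kernel of the left-hand map is $V^nD$, which is $p$-divisible. The snake lemma now proves (ii). ∎

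## 5. Passage to $\mathbb Z/p^v$-coefficients

**5.1.** *Proof of Theorem A.* Let $b$ be the Bott element of a generator $\zeta\in\mu_{p^v}$. Write $q=2s+\epsilon$ with $\epsilon\in\{0,1\}$, and abbreviate $\mathrm{TR}^\bullet_q(p^w)=\mathrm{TR}^\bullet_q(A|K;p,\mathbb Z/p^w)$. By Lemma 4.1.2 and Proposition 4.2.1, the domain of the canonical map in degree $q$ is
$$W_\bullet\omega^\epsilon\otimes\mu_{p^v}^{\otimes s}\cong\mathrm{TR}^\bullet_\epsilon/p^v.$$
For $1\leq w\leq v$, multiplication by the reduction of $b^s$ modulo $p^w$ defines a map
$$f_w\colon\mathrm{TR}^\bullet_\epsilon/p^w\to\mathrm{TR}^\bullet_q(p^w).$$
The canonical map is $f_v$. We show by induction on $w$ that $f_w$ is a pro-isomorphism.

The spectra $\mathrm{TR}^n(X)$ are connective with torsion-free $\pi_0$, so $\mathrm{TR}^\bullet_\epsilon/p=\mathrm{TR}^\bullet_\epsilon(p)$. Reduction modulo $p$ is multiplicative and takes $b$ to the Bott element of $\zeta^{p^{v-1}}$. Hence $f_1$ is a composite of $s$ of the maps in Theorem B, and so is a pro-isomorphism.

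The map $f_1$, composed with the projection from $\mathrm{TR}^\bullet_\epsilon/p^w$, factors through $f_w$. It follows that the reduction $\mathrm{TR}^\bullet_*(p^w)\to\mathrm{TR}^\bullet_*(p)$ is a pro-epimorphism in every degree. For $w>1$, the coefficient sequence therefore gives a commutative diagram of pro-abelian groups with exact rows
$$\begin{array}{ccccccccc}
&&\mathrm{TR}^\bullet_\epsilon/p^{w-1}&\xrightarrow{\ p\ }&\mathrm{TR}^\bullet_\epsilon/p^w&\to&\mathrm{TR}^\bullet_\epsilon/p&\to&0\\
&&\big\downarrow{\scriptstyle f_{w-1}}&&\big\downarrow{\scriptstyle f_w}&&\big\downarrow{\scriptstyle f_1}\\
0&\to&\mathrm{TR}^\bullet_q(p^{w-1})&\to&\mathrm{TR}^\bullet_q(p^w)&\to&\mathrm{TR}^\bullet_q(p)&\to&0.
\end{array}$$
The outer vertical maps are isomorphisms by induction. By the snake lemma, so is $f_w$. ∎
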